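\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title{\bf A short proof of Rohatgi's formulas for halved hexagons with a boundary defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rohatgi found product formulas for the plain and weighted counts of lozenge tilings of a halved hexagon with a run of unit triangles missing from one side. We give one short proof of both. Completing a square in the lattice path determinant reduces the two counts to the unweighted count at width zero, and a translation reduces that count to a triangular determinant. The only results assumed are the Lindstr\"om--Gessel--Viennot theorem and the Vandermonde determinant.
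\end{abstract}

\section{Introduction}

Draw the triangular lattice with one family of lines horizontal. By a \textit{region} we mean a finite set of its unit triangles. Two triangles with a common side form a \textit{lozenge}, called \textit{vertical} if that side is horizontal, and a \textit{tiling} of a region is a partition of it into lozenges. When lozenges carry weights, a tiling is given the product of the weights of its lozenges. We write $M(R)$ for the total weight of the tilings of $R$. Weights are $1$ unless stated otherwise.

The model for results about $M(R)$ is MacMahon's product formula \cite{macmahon} for a hexagon whose opposite sides are equal. Proctor \cite{proctor} obtained a product formula for such a hexagon with a maximal staircase cut off, which includes the case of a halved hexagon. Rohatgi \cite{rohatgi} extended this case by allowing a defect on the boundary. In the next section we recall his two formulas and compare the existing proofs with the one given here.

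\section{Statement of Main Results}

Let $a,k,x$ be non-negative integers, put $N=a+k$, and let $1\leq j\leq N+1$. Consider the region whose north, northeast, southeast and south sides have lengths $x$, $a+2k$, $a$ and $x+k$, and whose west side is a vertical zigzag with $N$ bumps pointing west. Number its rows of triangles $1,\ldots,2N$ from the top. In each of the rows $j,\ldots,j+k-1$, delete the upward-pointing unit triangle on the northeast side. The result is $R_{a,k,j,x}$. Giving weight $\frac12$ to the vertical lozenge that fits in each bump produces $R'_{a,k,j,x}$ (see Figure~\ref{region}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.45cm,y=-0.78cm]
\begin{scope}
\clip (0,0)--(4,0)--(8,4)--(6,6)--(0,6)--(-1,5)--(0,4)--(-1,3)--(0,2)--(-1,1)--cycle;
\foreach \rr in {1,...,5} {\draw[gray!50] (-1,\rr)--(8,\rr);}
\foreach \hh in {-6,-4,...,12} {\draw[gray!50] (\hh,0)--++(6,6) (\hh,0)--++(-6,6);}
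\end{scope}
\foreach \rr in {1,3,5} {\fill[gray!45] (0,\rr) ellipse (0.14cm and 0.32cm);}
\draw[thick] (0,0)--(4,0)--(8,4)--(6,6)--(0,6)--(-1,5)--(0,4)--(-1,3)--(0,2)--(-1,1)--cycle;
\fill (6,2)--(7,3)--(5,3)--cycle;
\draw[very thick,blue] (4.5,0.5)--(0.5,0.5)--(-0.5,1.5);
\draw[very thick,blue] (5.5,1.5)--(3.5,1.5)--(1.5,3.5)--(-0.5,3.5);
\draw[very thick,blue] (7.5,3.5)--(5.5,3.5)--(4.5,4.5)--(2.5,4.5)--(1.5,5.5)--(-0.5,5.5);
\node[right] at (4.5,0.4) {$A_1$};
\node[right] at (5.5,1.4) {$A_2$};
\node[right] at (7.5,3.4) {$A_3$};
\node[left] at (-0.5,1.6) {$B_1$};
\node[left] at (-0.5,3.6) {$B_2$};
\node[left] at (-0.5,5.6) {$B_3$};
\end{tikzpicture}
\caption{The region $R'_{2,1,3,2}$ and the paths encoding one tiling. The deleted triangle is black, and ovals mark the positions of weight $\frac12$.}
\label{region}
\end{figure}

If $j<k$, neither region can be tiled, as we shall see in Section~\ref{prelim}. For $j\geq k$, set
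\[
K=\prod_{n=1}^{a-j+k+1}\left[\prod_{m=1}^{j-k}\frac{k+n+m-1}{n+m-1}\prod_{m=j-k+1}^{j-k-1+n}\frac{2k+n+m-1}{n+m-1}\right].
\]
Empty products equal $1$, and we write
\[
f_b(n)=\tfrac{b+1}{2}-\left|\tfrac{b+1}{2}-n\right|=\min(n,\,b+1-n).
\]

\begin{theorem}[Rohatgi \cite{rohatgi}]\label{plain}
For $j\geq k$,
\begin{multline*}
M(R_{a,k,j,x})=\prod_{n=1}^a\left(\frac{x+k+n}{k+n}\right)^{f_{a}(n)}\prod_{n=1}^{a-1}\left(\frac{2x+2k+2n+1}{2k+2n+1}\right)^{f_{a-1}(n)}\\
\times\prod_{n=1}^{j-k-1}\left(\frac{k+n}{x+k+n}\right)^{f_{j-k-1}(n)}\prod_{n=1}^{j-k-2}\left(\frac{2k+2n+1}{2x+2k+2n+1}\right)^{f_{j-k-2}(n)}\\
\times\left[\prod_{n=1}^{j-1}\frac{x+n}{2x+n}\prod_{1\leq n\leq m\leq j-1}\frac{2x+n+m-1}{n+m-1}\right]K.
\end{multline*}
\end{theorem}

\begin{theorem}[Rohatgi \cite{rohatgi}]\label{weighted}
For $j\geq k$,
\begin{multline*}
M(R'_{a,k,j,x})=\prod_{n=1}^a\left(\frac{2x+2k+2n-1}{2k+2n-1}\right)^{f_{a}(n)}\prod_{n=1}^{a-1}\left(\frac{x+k+n}{k+n}\right)^{f_{a-1}(n)}\\
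\times\prod_{n=1}^{j-k-1}\left(\frac{2k+2n-1}{2x+2k+2n-1}\right)^{f_{j-k-1}(n)}\prod_{n=1}^{j-k-2}\left(\frac{k+n}{x+k+n}\right)^{f_{j-k-2}(n)}\\
\times\left[\prod_{1\leq n\leq m\leq j-1}\frac{2x+n+m-1}{n+m-1}\right]\left[\frac{1}{2^{a+k}}\prod_{n=1}^{a-j+k+1}\frac{k+j+n-1}{j+n-1}\right]K.
\end{multline*}
\end{theorem}

Rohatgi's proof is an induction based on Kuo's graphical condensation \cite{kuo}. The formulas are checked against a recurrence relating six regions, and against several base cases. The proof takes as input Proctor's formula, Ciucu's weighted version of it \cite{ciucu}, and a lemma of Ciucu and Fischer \cite{ciucufischer}. Lai \cite{laiarray} later used condensation to treat a whole array of triangular defects.

The work closest to ours concerns the effect of changing the width $x$ when the deleted triangles are in arbitrary positions. Lai \cite{lairatio} proved by condensation that both counts change by explicit products, even with additional $q$-weights that we do not consider. He noticed that the two products differ by the substitution $x\mapsto x-\frac12$, and asked for a direct explanation. Fulmek \cite{fulmek} proved the first of these ratio formulas with lattice paths. He reduces the path determinant to one with reciprocal $q$-factorial entries, through an existence proof in several stages for a triangularizing matrix. Condon \cite{condon} independently obtained ratio formulas at $q=1$, and related the weighted and unweighted counts for a wider class of regions. Theorems~\ref{plain} and~\ref{weighted} can be deduced from these results together with the formulas of Proctor and Ciucu, which cover $x=0$.

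We also reduce to $x=0$, but we assume none of these results. The new step is the proof of Lemma~\ref{square}, in which the identity
\[
t^2+t=\left(t+\tfrac12\right)^2-\tfrac14
\]
gives both ratio formulas and the shift by $\frac12$ in a few lines. This substitution is classical in the theory of sums of powers (see \cite{knuth}), but we have not seen it applied to these regions. The single remaining constant is found by a standard Vandermonde argument. No recurrence or induction is needed, and the weighted region requires no separate evaluation.

\section{Preliminaries}\label{prelim}

In a directed graph with weighted edges, the weight of a path or of a family of paths is the product of the weights of its edges.

\begin{theorem}[Lindstr\"om \cite{lindstrom}, Gessel and Viennot \cite{gv}]\label{lgv}
Let $A_1,\ldots,A_N$ and $B_1,\ldots,B_N$ be vertices of a finite acyclic directed graph with weighted edges. Suppose that every family of $N$ vertex-disjoint paths from the $A$'s to the $B$'s joins $A_i$ to $B_i$ for each $i$. Then the total weight of these families is $\det(W_{im})_{1\leq i,m\leq N}$, where $W_{im}$ is the total weight of the paths from $A_m$ to $B_i$.
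\end{theorem}

We apply this to the usual encoding of tilings by paths. Call a side of a unit triangle of $R_{a,k,j,x}$ a \textit{rung} if it is parallel to the northeast side. There are $2N$ rungs on the boundary. The rung $B_i$ is the lower edge of the $i$th bump and lies in row $2i$. The rungs $A_1,\ldots,A_N$ are on the northeast side, with $A_m$ in row
\[
s_m=\begin{cases} m & \text{if } m<j,\\ m+k & \text{if } m\geq j.\end{cases}
\]
Two of the three kinds of lozenge have a pair of rungs as sides. Crossing such a lozenge from its east rung to its west rung is a \textit{step}. The step is either \textit{level} or, for a vertical lozenge, one row \textit{down}. In a tiling, the steps link up into disjoint paths from the $A$'s to the $B$'s. Conversely, such paths determine a tiling, in which each unvisited rung is the short diagonal of a lozenge of the third kind.

By planarity, disjoint paths join $A_i$ to $B_i$. In particular there is no tiling if $j<k$, since then $s_j>2j$ and $A_j$ lies below $B_j$.

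Write $[t^r]g$ for the coefficient of $t^r$ in a polynomial $g$.

\begin{lemma}\label{paths}
We have
\begin{align}
M(R_{a,k,j,x})&=\det\Big([t^{2x+s_m}]\,(t^2+t)^{x+i}\Big)_{1\leq i,m\leq N},\label{det}\\
M(R'_{a,k,j,x})&=\det\Big([t^{2x-1+s_m}]\,(t^2+t)^{x+i-1}(t+\tfrac12)\Big)_{1\leq i,m\leq N}.\label{detw}
\end{align}
\end{lemma}

\begin{proof}
The rung $B_i$ lies $2i-s_m$ rows below $A_m$ and $x+s_m/2$ units to its west. A level step moves one unit west, and a down step moves half a unit west. So a path from $A_m$ to $B_i$ has $2i-s_m$ down steps and $x+s_m-i$ level steps, which makes $x+i$ steps in all.

Every ordering of these steps stays in the region. Indeed, each step moves away from the northeast side, no step moves toward the southeast side, and the zigzag is reached only at the last step. Hence there are $[t^{x+s_m-i}](t+1)^{x+i}$ paths.

In $R'_{a,k,j,x}$ a path has weight $\frac12$ if its last step is down, and weight $1$ otherwise. The total weight is therefore $[t^{x+s_m-i}](t+1)^{x+i-1}(t+\frac12)$. These are the entries in \eqref{det} and \eqref{detw}, so Theorem~\ref{lgv} completes the proof.
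\end{proof}

Finally, we introduce notation for the products in Section~2. For integers $b$ and $y\geq-1$, let
\[
T_b(y)=\prod_{1\leq n\leq m\leq b}(y+n+m).
\]
Among the pairs $n\leq m$ in this product, $\min(r,b+1-r)=f_b(r)$ have sum $2r$, and $\min(r,b-r)=f_{b-1}(r)$ have sum $2r+1$. Grouping the factors by $m$, or else by $n+m$, gives
\begin{equation}\label{T}
T_b(y)=\prod_{m=1}^{b}\frac{(y+2m)!}{(y+m)!}=\prod_{r=1}^{b}(y+2r)^{f_b(r)}\prod_{r=1}^{b-1}(y+2r+1)^{f_{b-1}(r)}.
\end{equation}

\section{Proofs of Theorems \ref{plain} and \ref{weighted}}

Assume from now on that $j\geq k$. For integers $y\geq-1$, put
\[
F(y)=\prod_{i=1}^{N}\frac{(y+2i)!}{(y+s_i)!}.
\]
In this notation the two theorems become a single statement.

\begin{theorem}\label{compact}
We have
\[
M(R_{a,k,j,x})=K\,\frac{F(2x)}{F(0)}\qquad\text{and}\qquad M(R'_{a,k,j,x})=K\,\frac{F(2x-1)}{F(0)}.
\]
\end{theorem}

Let us check that these are the formulas of Section~2. Splitting $F$ into the factors with $i<j$ and those with $i=k+m\geq j$, we get from \eqref{T} that
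\[
F(y)=T_{j-1}(y)\,U(y),\qquad\text{where}\quad U(y)=\frac{T_a(y+2k)}{T_{j-k-1}(y+2k)}.
\]
By \eqref{T}, the first two lines in Theorem~\ref{plain} equal $U(2x)/U(0)$. The bracket equals $T_{j-1}(2x)/T_{j-1}(0)$, as one sees by taking $y=2x$ and $y=0$ in
\[
T_{j-1}(y)=T_{j-1}(y-1)\prod_{n=1}^{j-1}\frac{y+2n}{y+n}.
\]
In Theorem~\ref{weighted}, the first two lines equal $U(2x-1)/U(-1)$, the first bracket is $T_{j-1}(2x-1)/T_{j-1}(-1)$, and the second bracket is $\prod_{i=1}^N\frac{s_i}{2i}=F(-1)/F(0)$. It therefore suffices to prove Theorem~\ref{compact}.

We use two lemmas, with the convention that $1/r!=0$ for negative integers $r$.

\begin{lemma}\label{square}
There is a number $C$, independent of $x$, such that
\[
M(R_{a,k,j,x})=C\,F(2x)\qquad\text{and}\qquad M(R'_{a,k,j,x})=C\,F(2x-1).
\]
\end{lemma}

\begin{proof}
Let $y=2x$ in the case of \eqref{det} and $y=2x-1$ in the case of \eqref{detw}, and put $u=t+\frac12$. The $(i,m)$ entry of the matrix is the coefficient of $t^{y+s_m}$ in
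\[
\left(u^2-\tfrac14\right)^{x+i}\qquad\text{or}\qquad u\left(u^2-\tfrac14\right)^{x+i-1},
\]
respectively. In both cases this polynomial is $u^{y+2i}$, plus a linear combination of $u^{y+2},u^{y+4},\ldots,u^{y+2i-2}$, plus a polynomial of degree at most $y$. The last part contributes nothing to the coefficient, because $s_m\geq1$. So the matrix is a lower unitriangular matrix times the matrix with entries
\[
[t^{y+s_m}]\left(t+\tfrac12\right)^{y+2i}=\frac{(y+2i)!}{(y+s_m)!}\cdot\frac{2^{s_m-2i}}{(2i-s_m)!}.
\]
Taking $(y+2i)!$ out of row $i$ and $1/(y+s_m)!$ out of column $m$ produces the factor $F(y)$, and leaves a determinant $C$ that does not involve $y$.
\end{proof}

The second lemma is a form of Proctor's formula \cite{proctor}. Its reduction to a Vandermonde determinant is a well-known technique; compare \cite[Lemma~3]{adc} and the treatment of half hexagons in \cite{ck}. We give the argument in full.

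\begin{lemma}\label{zero}
We have $M(R_{a,k,j,0})=K$.
\end{lemma}

\begin{proof}
For $0\leq c\leq k$, let
\[
D(c)=\det\left(\binom{i+c}{m+k-i-c}\right)_{j\leq i,m\leq N},
\]
where an empty determinant is $1$. At $x=0$ the entries of \eqref{det} are $\binom{i}{s_m-i}$. Each column $m<j$ has $1$ on the diagonal and zeros below it, so $M(R_{a,k,j,0})=D(0)$. On the other hand $D(k)=1$, since its matrix is upper unitriangular.

To compare the two, note that for integers $z$ with $j\leq z\leq N+k$ we have $\binom{z}{m+k-z}=w(z)\,p_m(z)$, where
\begin{gather*}
w(z)=\frac{z!}{(N+k-z)!\,(2z-j-k)!},\\
p_m(z)=\prod_{l=m+1}^{N}(l+k-z)\prod_{l=j}^{m-1}(2z-l-k).
\end{gather*}
Here $w(z)\neq0$ because $j\geq k$, and when the binomial coefficient vanishes so does a factor of $p_m(z)$. Each $p_m$ is a polynomial of degree $N-j$. Thus the matrix $(p_m(i+c))$ is the square Vandermonde matrix $((i+c)^r)$, with $0\leq r\leq N-j$, times the matrix of coefficients of the $p_m$. A Vandermonde determinant is unchanged when its nodes are translated, so $\det(p_m(i+c))$ does not depend on $c$. Consequently
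\[
D(0)=\frac{D(0)}{D(k)}=\prod_{i=j}^{N}\frac{w(i)}{w(i+k)}
=\prod_{i=j}^{N}\frac{i!\,(2i-j+k)!}{(i+k)!\,(2i-j-k)!}\;\prod_{i=j}^{N}\frac{(N-i)!}{(N+k-i)!}.
\]
Put $i=j+n-1$ in the first product on the right and $i=N-n+1$ in the second. This gives
\[
D(0)=\prod_{n=1}^{N-j+1}\frac{(j+n-1)!}{(k+n-1)!}\cdot\frac{(j+k+2n-2)!}{(j+k+n-1)!}\cdot\frac{(n-1)!}{(j-k+2n-2)!}.
\]
The first two fractions are the two products of numerators in the $n$th bracket of $K$, and the third is the reciprocal of the product of all its denominators. Hence $D(0)=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact}]
At $x=0$, Lemmas~\ref{square} and~\ref{zero} give $C=K/F(0)$. Substituting this value in Lemma~\ref{square} yields both formulas, and with them Theorems~\ref{plain} and~\ref{weighted}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ciucu} M. Ciucu, Plane partitions I: a generalization of MacMahon's formula, \textit{Mem. Amer. Math. Soc.} 178 (2005), no.~839, 107--144.

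\bibitem{ciucufischer} M. Ciucu and I. Fischer, Proof of two conjectures of Ciucu and Krattenthaler on the enumeration of lozenge tilings of hexagons with cut off corners, \textit{J. Combin. Theory Ser. A} 133 (2015), 228--250.

\bibitem{ck} M. Ciucu and C. Krattenthaler, The number of centered lozenge tilings of a symmetric hexagon, \textit{J. Combin. Theory Ser. A} 86 (1999), 103--126.

\bibitem{condon} D. Condon, Simple relationships between lozenge tiling functions of related regions, \texttt{arXiv:2112.09931}.

\bibitem{fulmek} M. Fulmek, The quotient of generating functions of lozenge tilings for certain regions derived from hexagons, obtained with non-intersecting lattice paths, \texttt{arXiv:2012.07168}. See also \textit{Enumer. Combin. Appl.} 1:3 (2021), \#S2R24.

\bibitem{gv} I. Gessel and G. Viennot, Binomial determinants, paths, and hook length formulae, \textit{Adv. Math.} 58 (1985), 300--321.

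\bibitem{knuth} D. E. Knuth, Johann Faulhaber and sums of powers, \textit{Math. Comp.} 61 (1993), 277--294.

\bibitem{adc} C. Krattenthaler, Advanced determinant calculus, \textit{S\'em. Lothar. Combin.} 42 (1999), Article B42q.

\bibitem{kuo} E. H. Kuo, Applications of graphical condensation for enumerating matchings and tilings, \textit{Theoret. Comput. Sci.} 319 (2004), 29--57.

\bibitem{laiarray} T. Lai, Lozenge tilings of a halved hexagon with an array of triangles removed from the boundary, \textit{SIAM J. Discrete Math.} 32 (2018), 783--814.

\bibitem{lairatio} T. Lai, Ratio of tiling generating functions of semi-hexagons and quartered hexagons with dents, \textit{Enumer. Combin. Appl.} 2:1 (2022), \#S2R5; \texttt{arXiv:2006.10900}.

\bibitem{lindstrom} B. Lindstr\"om, On the vector representations of induced matroids, \textit{Bull. London Math. Soc.} 5 (1973), 85--90.

\bibitem{macmahon} P. A. MacMahon, \textit{Combinatory Analysis}, vol.~2, Cambridge University Press, 1916.

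\bibitem{proctor} R. A. Proctor, Odd symplectic groups, \textit{Invent. Math.} 92 (1988), 307--332.

\bibitem{rohatgi} R. Rohatgi, Enumeration of lozenge tilings of halved hexagons with a boundary defect, \textit{Electron. J. Combin.} 22(4) (2015), \#P4.22; \texttt{arXiv:1510.04486}.

\end{thebibliography}

\end{document}
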